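\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\m}{\mathcal}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{The optimal rate of mass-shifting for truncated multivariate normal distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truncating a positively correlated normal vector to the positive orthant moves its marginals away from the origin. Zhou, Ray, Pati and Bhattacharya gave a polynomial bound on the mass left near the origin when the extreme correlations $u\le v$ lie in a restricted region. We determine the worst-case mass of $[0,\delta]$ up to a constant factor, for all $0<u\le v<1$ and uniformly in $\delta>0$. The optimal exponent is $u^2(1-v)/\{v(v-u^2)\}$. A non-zero location vector is allowed, and we find the exact threshold on its size at which the phenomenon can disappear. For banded matrices of arbitrary dimension, we prove polynomial decay over the whole range of $(u,v)$, and we show that the exponent equals one for stationary kernels with a nugget.
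\end{abstract}

\section{Introduction}
Let $\Sigma=(\rho_{ij})$ be a positive definite $N\times N$ correlation matrix and let $\gamma\in\mathbb R^N$. We write $\theta\sim\m N_{\m C}(\gamma,\Sigma)$ when $\theta$ has density proportional to
\[
e^{-(\theta-\gamma)^{\top}\Sigma^{-1}(\theta-\gamma)/2}\,\mathbf 1_{\m C}(\theta),\qquad \m C=[0,\infty)^N,
\]
and we put $\alpha_{N,\delta}=\bbP(\theta_1\le\delta)$. \citet{zhou20} observed that for $\gamma=0$ this probability can vanish as $N$ grows, although the joint density peaks at the origin. They called this \emph{mass-shifting}, and used it to explain the bias of shape-constrained Bayesian regression over flat parts of a function. Their main theorem concerns $K$-banded matrices whose correlations inside the band lie in $[u,v]$. Under the condition
\begin{equation}\label{eq:Q}
u/\{2(1-u)\}\ge v,
\end{equation}
it asserts that $\alpha_{N,\delta}\le C\delta(\log K)^{1/2}K^{-G'}$ for some $G'=G'(u,v)>0$. The journal version \citep{zhou24} also treats the posterior and further correlation structures. We had access only to its abstract, so our comments on statements and proofs refer to the preprint of January 2020.

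We remove \eqref{eq:Q} and obtain matching upper and lower bounds. Suppose that $\rho_{1j}\ge u$ for all $j$ and that no correlation exceeds $v$. Theorem \ref{thm:main} shows that, up to a constant factor, the largest possible $\alpha_{N,\delta}$ is the probability of $[0,\delta]$ under an explicit univariate normal law. For $\gamma=0$ and bounded $\delta$ it has the exact order
\begin{equation}\label{eq:rate}
N^{-G}(\log N)^{(G-1)/2}\big(e^{H\delta\sqrt{2\log N}}-1\big),\qquad
G=\frac{u^2(1-v)}{v(v-u^2)},\quad H=\frac{u\sqrt{1-v}}{v-u^2}.
\end{equation}
Corollary \ref{cor:band} gives the same optimal rate, with $K$ in place of $N$, for the banded class of \citet{zhou20}. It also corrects their bound; see Remark \ref{rem:correct}.

That banded class turns out to be small: for fixed $u$ and large $K$, positive definiteness forces $N-K$ to be bounded. We therefore give two further results in which $N$ is unrestricted. Theorem \ref{thm:blocks} proves polynomial decay for all $(u,v)$ when only the first two diagonal blocks are constrained, which is the setting of the earlier blocking argument. Theorem \ref{thm:stat} finds the optimal exponent for stationary banded matrices with a nugget.

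Mass-shifting is a form of the entropic repulsion studied for the free field by \citet{bdz}, and for macroscopic averages of stationary fields by \citet{ffm}. Equicorrelated orthant probabilities were estimated up to logarithmic factors by \citet{psz}. Our proof of Theorem \ref{thm:main} borrows two ideas. One is the use of Ehrhard's inequality to control the lower tail of a convex function by its variance \citep{pv,valettas}. The other is the hypercontractive bound of \citet[Proposition 4.2]{chatterjee} on the variance of a Gaussian maximum. We need both with the exact leading constant.

\section{Mass-shifting of truncated normal distributions}

\subsection{Marginal densities}
Throughout, $Z\sim\m N(0,\Sigma)$ and $\m E=\{\gamma+Z\ge0\}$, so that $\theta$ is distributed as $\gamma+Z$ given $\m E$. Vector inequalities are coordinatewise. Assuming unit variances loses nothing, because $\m C$ is invariant under rescaling of the coordinates. The standard normal density and distribution function are $\phi$ and $\Phi$. The variables $\xi,\eta_1,\eta_2,\ldots$ are independent and standard normal, and $\eta_{(n)}=\max_{j\le n}\eta_j$. We write $x\asymp y$ if $x/y$ lies between two positive constants. The classical results (R1)--(R6) that we use are stated in Appendix \ref{app:aux}.

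As in \citet{cartinhour}, the density of $\theta_i$ at $t\ge0$ is
\begin{equation}\label{eq:marg}
q_i(t)=\phi(t-\gamma_i)\,\bbP(\gamma_j+Z_j\ge0\text{ for all }j\ne i\mid Z_i=t-\gamma_i)/\bbP(\m E).
\end{equation}
If the $i$th row of $\Sigma$ is non-negative, then $q_i(t)/\phi(t-\gamma_i)$ is non-decreasing. Let $p_k=q_k(0)$ and $\mu_i=\bbE\theta_i$. The next proposition is used in Sections \ref{sec:band} and \ref{sec:bayes}. The formula for the mean goes back to \citet{tallis}.

\begin{proposition}\label{prop:marg}
\textup{(a)} Let $U$ be centered and jointly Gaussian with $Z$. Then $\mu(U):=\bbE(U\mid\m E)=\sum_kp_k\cov(U,Z_k)$. Given $\m E$, each of the events $\pm\{U-\mu(U)\}\ge x>0$ has probability at most $\exp\{-x^2/(2\var U)\}$. In particular, $\mu_i=\gamma_i+\sum_k\rho_{ik}p_k$.

\textup{(b)} If the $i$th row of $\Sigma$ is non-negative, then
$q_i(t)\le e^{3/2}(1+|t-\gamma_i|)\exp\{-(\mu_i-t-1)_+^2/2\}$.

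\textup{(c)} For every non-empty $S\subset\{1,\ldots,N\}$,
\[
\sum_kp_k\max_{j\in S}\rho_{jk}\ge\bbE\max_{j\in S}(Z_j-\gamma_j).
\]
\end{proposition}

\subsection{The optimal rate}
Fix $0<u\le v<1$. Let $\m R_N(u,v)$ be the set of positive definite $N\times N$ correlation matrices with
\[
\rho_{1j}\ge u\quad(j\ge2),\qquad \rho_{jk}\le v\quad(j\ne k).
\]
Correlations outside the first row and column may be zero or negative. Let $\Sigma_N^*$ have $\rho_{1j}=u$ and $\rho_{jk}=v$ for distinct $j,k\ge2$. It is positive definite because $u^2<v$. Define $b_N$ by $1-\Phi(b_N)=1/(N-1)$, and set
\[
\tau^2=1-\frac{u^2}{v},\qquad \beta_0=\frac{u\sqrt{1-v}}{u+v},\qquad m_N(g)=\frac{u+v}{v}\,(\beta_0b_N-g).
\]

\begin{theorem}\label{thm:main}
Let $0<u\le v<1$ and $0\le\beta<\beta_0$. There are positive constants $c,C,N_0$, depending only on $(u,v,\beta)$, such that the following hold for all $N\ge N_0$, $0\le g\le\beta b_N$ and $\delta>0$.

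\textup{(i)} If $\Sigma\in\m R_N(u,v)$ and $\|\gamma\|_\infty\le g$, then
\[
\alpha_{N,\delta}\le C\,\bbP\{0\le m_N(g)+\tau\xi\le\delta\}.
\]

\textup{(ii)} If $\Sigma=\Sigma^*_N$ and $\gamma=(-g,g,\ldots,g)^\top$, then
\[
\alpha_{N,\delta}\ge c\,\bbP\{0\le m_N(g)+\tau\xi\le\delta\}.
\]
Part \textup{(ii)} also holds for $\beta=\beta_0$.
\end{theorem}

For $g=0$ the normal probability in the theorem equals
\[
(2\pi\tau^2)^{-1/2}e^{-Gb_N^2/2}\int_0^\delta e^{Hb_Nt-t^2/(2\tau^2)}\,dt .
\]
Since $e^{-b_N^2/2}\asymp b_N/N$ and $b_N-\sqrt{2\log N}\to0$, this gives \eqref{eq:rate}. Letting $\delta\downarrow0$, the largest possible density at the origin is of order $(\sqrt{\log N}/N)^G$. We have $G\le1$, with equality exactly when $u=v$.

\begin{remark}
For $g=\beta b_N$ and fixed $\delta$, the worst case is $N^{-G(1-\beta/\beta_0)^2+o(1)}$. At $g=\beta_0b_N$ we have $m_N(g)=0$, so by \textup{(ii)} the mass of $[0,\delta]$ stays bounded away from zero. The threshold $\beta_0$ is therefore exact.
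\end{remark}

Estimating the numerator and the denominator of $\alpha_{N,\delta}$ separately loses a power of $N$ when $u<v$. We instead bound the logarithmic derivative of the marginal density, which does not involve the normalizing constant. The three lemmas below are proved in Appendix \ref{app:lemmas}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $n=N-1$, $b=b_N$ and $m=m_N(g)$. The constants $c,C$ may change from line to line, and $N$ is taken large. For $j\ge2$ put
\[
W_j=Z_j-\rho_{1j}Z_1,\qquad Y_j=-(W_j+\gamma_j)/\rho_{1j},\qquad M=\max_{j\ge2}Y_j .
\]
Then $M$ is independent of $Z_1$, and the constraints on coordinates $2,\ldots,N$ say exactly that $M\le Z_1$. With $h(s)=\bbP(M\le s)$ and $f=\phi h$,
\begin{equation}\label{eq:q1}
q_1(t)=f(t-\gamma_1)\Big/\int_{-\gamma_1}^\infty f(s)\,ds\qquad(t\ge0).
\end{equation}
The vector $Y$ is non-degenerate, so $h$ is smooth, $0<h<1$ and $h'>0$. Define $\psi=\Phi^{-1}\circ h$ and
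\[
\sigma^2=\frac v{u^2}-1,\qquad A=\frac{\sqrt{1-v}\,b-g}{u},\qquad s_0=\frac A{1+\sigma^2},\qquad D=\frac1b\,\phi\Big(\frac A{\sqrt{1+\sigma^2}}\Big).
\]
One checks that $\tau^2=\sigma^2/(1+\sigma^2)$, $s_0=m+g$ and $A-s_0=\tau^2A\asymp b$. Completing the square gives
\[
\phi(s)\,\phi\{(s-A)/\sigma\}=bD\,\phi\{(s-s_0)/\tau\}.
\]
Hence, by Mills' ratio (R5), for each fixed $B\ge1$,
\begin{equation}\label{eq:square}
\phi(s)\,\Phi\{(s-A)/\sigma\}\asymp D\,\phi\{(s-s_0)/\tau\}\qquad(-Bb\le s\le s_0+2).
\end{equation}
Let $f^*$ denote the function $f$ for the pair $(\Sigma,\gamma)$ of part (ii).

\begin{lemma}\label{lem:star}
Let $0\le g\le\beta_0b$ and fix $B\ge1$. Then $f^*(s)\asymp D\,\phi\{(s-s_0)/\tau\}$ uniformly for $-Bb\le s\le s_0+2$. Moreover $\int_{\mathbb R}f^*\le CD$.
\end{lemma}

By \eqref{eq:q1} and Lemma \ref{lem:star}, this pair has $q_1(t)\ge c\,\phi\{(t-m)/\tau\}$ for $0\le t\le m+1$. Integration proves (ii) for $\delta\le m+1$. Larger $\delta$ follow because $\alpha_{N,m+1}\ge c$.

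We turn to (i), for which we need two more lemmas.

\begin{lemma}\label{lem:slope}
For every $s$, $\;h'(s)/h(s)\ge\{1-h(s)\}\{-\psi(s)\}/(\var M)^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:var}
Under the assumptions of part \textup{(i)}, $\var M\le\sigma^2+C/b^2$.
\end{lemma}

To use Lemma \ref{lem:slope} we must bound $\psi$ from above on $\m I=[-b,s_0+1]$. The correlations of $(-Z_1,Z_2,\ldots,Z_N)$ are entrywise at most those obtained under $\Sigma_N^*$, and $\gamma_j\le g$. Slepian's inequality (R1) therefore gives, for every $s$,
\begin{equation}\label{eq:slep}
\int_{-\infty}^sf=\bbP(-Z_1\ge-s,\ Z_j\ge-\gamma_j\text{ for all }j\ge2)\le\int_{-\infty}^sf^*.
\end{equation}
Let $s\in\m I$ and apply \eqref{eq:slep} at $s+1/b$. Since $h$ increases and $|s|\le Cb$, the left side is at least $h(s)\int_s^{s+1/b}\phi\ge cf(s)/b$. By Lemma \ref{lem:star} and (R5), the right side is at most
\[
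\Phi(-Bb)+C_BD\,\Phi\Big(\frac{s+1/b-s_0}{\tau}\Big)\le\Phi(-Bb)+C_B'\,\frac{D\,\phi\{(s-s_0)/\tau\}}{2+s_0-s}.
\]
On $\m I$ the last fraction is at least $e^{-C_1b^2}$, where $C_1$ does not depend on $B$. We fix $B$ so large that $\Phi(-Bb)\le e^{-C_1b^2}$. Then \eqref{eq:square} yields
\begin{equation}\label{eq:hbound}
h(s)\le\Lambda(s)\,\Phi(x),\qquad x=\frac{s-A}\sigma,\quad \Lambda(s)=\frac{C_2b}{2+s_0-s}\qquad(s\in\m I).
\end{equation}
We enlarge $C_2$ so that $\Lambda\ge e$ on $\m I$.

On $\m I$ we have $-x\asymp b$ and $\Lambda\le C_2b$, so \eqref{eq:hbound} implies $h(s)\le b^{-2}$. Next, $(\log\Phi)'\ge|x|/2$ on $[x,x/2]$, and $2\log\Lambda/|x|\le|x|/2$. Hence $\Phi(x+2\log\Lambda/|x|)\ge\Lambda\Phi(x)\ge h(s)$, and so
\[
-\psi(s)\ge\frac{A-s}\sigma-\frac{C\log\Lambda(s)}b>0 .
\]
Lemmas \ref{lem:slope} and \ref{lem:var} now give
\[
\frac{h'(s)}{h(s)}\ge\Big(1-\frac C{b^2}\Big)\Big\{\frac{A-s}{\sigma^2}-\frac{C\log\Lambda(s)}b\Big\}\ge\frac{A-s}{\sigma^2}-\frac{C'\log\Lambda(s)}b .
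\]
Since $(A-s)/\sigma^2-s=(s_0-s)/\tau^2$, this says that
\begin{equation}\label{eq:key}
\frac d{ds}\log\frac{f(s)}{\phi\{(s-s_0)/\tau\}}\ge-\frac{C'\log\Lambda(s)}b\qquad(s\in\m I).
\end{equation}
The right side has a bounded integral, because
\[
\int_{\m I}\log\Lambda(s)\,ds\le\int_0^{C_2b}\log(C_2b/y)\,dy=C_2b .
\]
Integrating \eqref{eq:key}, we obtain
\[
f(s)\le C\,\phi\{(s-s_0)/\tau\}\,f(s')\qquad(-b\le s\le s_0\le s'\le s_0+1).
\]
Take $s=t-\gamma_1$ with $0\le t\le m$. This is allowed, since $|\gamma_1|\le g\le b$ and $m+g=s_0$. Now integrate over $s'\in[s_0,s_0+1]$, which is contained in $[-\gamma_1,\infty)$. By \eqref{eq:q1},
\[
q_1(t)\le C\,\phi\{(t-\gamma_1-s_0)/\tau\}\le C\,\phi\{(t-m)/\tau\}\qquad(0\le t\le m),
\]
where we used $t-\gamma_1-s_0\le t-m\le0$. This proves (i) for $\delta\le m$. For $\delta>m$ the normal probability in (i) is at least $1/4$, because $m\ge c(\beta_0-\beta)b\to\infty$. The bound is then trivial. \qed

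\section{Banded scale matrices}\label{sec:band}
The proofs for this section and the next are in Appendix \ref{app:rest}. We call $\Sigma$ \emph{$K$-banded} if $\rho_{ij}=0$ for $|i-j|\ge K$. For $N>K$, let $\m B_{N,K}(u,v)$ be the set of $K$-banded positive definite correlation matrices with $u\le\rho_{ij}\le v$ for $0<|i-j|<K$. This is the class of \citet{zhou20}. (Their minimum correlation is written over $|i-j|\le K$, which would make it zero, so we read the inequality as strict.)

The first result adapts the argument by which \citet{kp} showed that triangular truncation is unbounded.

\begin{proposition}\label{prop:rigid}
If $\m B_{N,K}(u,v)$ is non-empty, then $\min(K,N-K)\le e^{1+\pi/u}$ and $2u^2\le v+1/(K-1)$.
\end{proposition}

\begin{corollary}\label{cor:band}
Let $0<u\le v<1$ and $\gamma=0$. There are positive $c,C,K_0$, depending only on $(u,v)$, such that for all $N>K\ge K_0$, $\Sigma\in\m B_{N,K}(u,v)$ and $\delta>0$,
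\[
\alpha_{N,\delta}\le C\,\bbP\{0\le m_K(0)+\tau\xi\le\delta\}.
\]
If $2u^2\le v$, some $\Sigma\in\m B_{K+1,K}(u,v)$ satisfies the reverse inequality, with $c$ in place of $C$, for all $\delta>0$. If $2u^2>v$, the class is empty for large $K$.
\end{corollary}

\begin{remark}\label{rem:correct}
For bounded $\delta$, the corollary gives the bound of \citet{zhou20} with any $G'<G$ and without \eqref{eq:Q}. Their statement needs two corrections. First, it cannot hold for all $\delta>0$, since in the extremal example $\alpha_{N,\delta}\ge c/4$ at $\delta=m_K(0)\asymp\sqrt{\log K}$. Second, their proof gives every exponent below $1/v-2(1-u)/u$, and this can exceed the optimum. At $(u,v)=(0.7,0.99)$, which satisfies \eqref{eq:Q} and $2u^2\le v$, it is about $0.153$, whereas $G<0.01$.

The cause is their Lemma 1, which asserts that $\bbP(0\le Z_1\le\delta,Z_2\ge0,\ldots,Z_d\ge0)$ increases with the correlations. Take $d=3$, $\rho_{12}=\rho_{13}=1/2$ and $\rho_{23}=0$. Given $Z_1=0$, the pair $(Z_2,Z_3)$ has correlation $-1/3$, so for small $\delta$ the probability is smaller than under independence. Inequality \eqref{eq:slep} is the substitute used here.
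\end{remark}

In view of Proposition \ref{prop:rigid}, a result for $N$ much larger than $K$ must let the correlations decay inside the band. Let $I_1=\{1,\ldots,K\}$ and $I_2=\{k:K<k\le\min(2K,N)\}$. The earlier blocking argument uses the lower bound $u$ only within these two blocks. In that generality, condition \eqref{eq:Q} is again unnecessary.

\begin{theorem}\label{thm:blocks}
Let $0<u\le v<1$, $\lambda=u^2(1-v)$ and $L=\sqrt{2\log K}$. Let $\Sigma$ be $K$-banded with non-negative entries and of any dimension $N\ge K$. Suppose that its off-diagonal entries in $I_1\times I_1$ and $I_2\times I_2$ lie in $[u,v]$, and that $\|\gamma\|_\infty\le\lambda L/30$. Then, for $K\ge K_0(u,v)$,
\[
\alpha_{N,\delta}\le\delta\exp\{-(\lambda L/4-\delta)^2/2\}\qquad(0<\delta\le\lambda L/4).
\]
In particular, $\alpha_{N,\delta}\le\delta K^{-\lambda^2/64}$ for $\delta\le\lambda L/8$.
\end{theorem}

\begin{remark}
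The lower bound on the second block cannot be dropped. Take $\gamma=0$ and $N=2K-1$. Let $Z_j=\sqrt u\,\xi+\sqrt{1-u}\,\eta_j$ for $j\le K$, and $Z_{j+K-1}=\sqrt{1-\epsilon^2}\,\eta_j+\epsilon\eta_{K+j}$ for $2\le j\le K$. As $\epsilon\downarrow0$, the last $K-1$ constraints become $\eta_2,\ldots,\eta_K\ge0$. Hence $\liminf_{\epsilon\downarrow0}\alpha_{N,\delta}\ge\bbP(0\le Z_1\le\delta,\ \xi\ge0)$, a positive number that does not depend on $K$.
\end{remark}

For stationary matrices with a nugget, the optimal exponent does not depend on the kernel or on the strength of the correlation.

\begin{theorem}\label{thm:stat}
Let $\kappa$ be a continuous, non-negative, positive definite function on $\mathbb R$ that vanishes outside $(-1,1)$ and has $\kappa(0)=1$. Let $0<v<1$, $\gamma=0$ and $\rho_{ij}=v\,\kappa\{(i-j)/K\}$ for $i\ne j$. For fixed $\delta>0$, as $K\to\infty$ and uniformly in $N\ge K$,
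\[
\max_{1\le i\le N}\bbP(\theta_i\le\delta)=K^{-1+o(1)}.
\]
\end{theorem}

\section{Consequences for Bayesian constrained inference}\label{sec:bayes}
In a Gaussian linear model with non-negative coefficients, a truncated normal prior gives a truncated normal posterior with non-zero location and unequal variances. Theorems \ref{thm:main} and \ref{thm:blocks} apply whenever the correlation matrix and the standardized location vector of that posterior satisfy their hypotheses. No condition on the ratios of the variances is needed.

A prior obtained by restricting a continuous Gaussian process to a fine grid has correlations close to one, so that $v$ is not fixed. The following criterion needs no upper bound on the correlations.

\begin{proposition}\label{prop:width}
Let $N\ge2$, $\gamma=0$ and $\rho_{1j}\ge u>0$ for all $j$. Put $w=\bbE\max_jZ_j$. Then, with an absolute constant $C$,
\[
uw\le\bbE\theta_1\le C(1+w/u).
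\]
Along a sequence of such matrices with $u$ fixed, $\alpha_{N,\delta}\to0$ for every fixed $\delta$ if and only if $w\to\infty$.
\end{proposition}

For a Mat\'ern process on $[0,1]$ with fixed hyperparameters, $w$ is at most the expected supremum of the process. Refining the grid therefore shifts the prior mean of $\theta_1$ by only a bounded amount. Adding an independent nugget of fixed variance makes $w$, and hence the shift, of order $\sqrt{\log N}$.

\section{Discussion}
Theorem \ref{thm:main} and Corollary \ref{cor:band} determine the worst-case mass near the origin up to a constant factor. We have not identified that constant.

We also do not know the optimal exponent for the larger class of Theorem \ref{thm:blocks}. For $\gamma=0$ and fixed $\delta$ it is at most $G$, as is seen from a block diagonal matrix with first block $\Sigma_K^*$. It is at least $\lambda^2/16$ by Theorem \ref{thm:blocks}. It is also at least $G-(1-u)/u$, by Theorem \ref{thm:main} and \eqref{eq:block} below, because (R1) gives $\bbP(Z_{I_2}\ge0)\ge K^{-(1-u)/u-o(1)}$.

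\appendix
\section{Proofs of the lemmas used for Theorem \ref{thm:main}}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:star}}
We first show that for each fixed $a>0$,
\begin{equation}\label{eq:gumbel}
\bbE\exp\{ab\,(b-\eta_{(n)})_+\}\le C_a .
\end{equation}
For $0\le y\le b$,
\[
1-\Phi(b-y)=\int_b^\infty\phi(x)e^{xy-y^2/2}\,dx\ge e^{by/2}/n ,
\]
so $\bbP(\eta_{(n)}\le b-y)\le\exp(-e^{by/2})$. This bounds the contribution of $\{\eta_{(n)}\ge0\}$ to \eqref{eq:gumbel}. The contribution of $\{\eta_{(n)}<0\}$ is at most $e^{ab^2}\,\bbE(e^{-ab\eta_1})\,2^{-(n-1)}$, which tends to zero because $b^2\le2\log n$.

The log-concavity of $\Phi$ and (R5) give $\Phi(x+y)\le\Phi(x)e^{(1+|x|)y_+}$. Also $\bbP(\eta_{(n)}\le b)=(1-1/n)^n\ge1/4$. Thus, for fixed $k>0$ and uniformly in $|x|\le Cb$,
\begin{equation}\label{eq:smooth}
\bbE\,\Phi\{x+k(b-\eta_{(n)})\}\asymp\Phi(x).
\end{equation}
Under $\Sigma_N^*$ the $W_j$ have variance $1-u^2$ and covariance $v-u^2$. Hence $M$ has the law of
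\[
A+\sigma\xi+u^{-1}\sqrt{1-v}\,(\eta_{(n)}-b).
\]
By \eqref{eq:smooth}, $h(s)\asymp\Phi\{(s-A)/\sigma\}$ on the stated range, and \eqref{eq:square} gives the first claim. Applying \eqref{eq:smooth} again,
\[
\int f^*=\bbP(M\le Z_1)\asymp\Phi\big(-A/\sqrt{1+\sigma^2}\big)\asymp D.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:slope}}
Ehrhard's inequality (R2), applied to the convex sets $\{y:\max_jy_j\le s\}$, shows that $\psi$ is concave. Thus $T=\psi^{-1}$ is increasing and convex, and $T(\xi)$ has the law of $M$. By the Cauchy--Schwarz inequality and Gaussian integration by parts,
\[
(\var M)^{1/2}\ge\bbE\{\xi T(\xi)\}=\bbE T'(\xi)\ge T'\{\psi(s)\}\,\bbP\{\xi\ge\psi(s)\}=\frac{1-h(s)}{\psi'(s)}.
\]
Finally, $h'/h=\psi'\phi(\psi)/\Phi(\psi)\ge\psi'\max(0,-\psi)$ by (R5). \qed

\subsection{Proof of Lemma \ref{lem:var}}
Let $J$ be the almost surely unique index with $Y_J=M$. We first show that no index is likely. Put $\epsilon=\beta_0-\beta$. Since $-W_j\ge-Z_j-|Z_1|$, (R1) gives
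\[
\bbE\max_j(-W_j)\ge\{\sqrt{1-v}-o(1)\}\,b .
\]
By (R4), with probability at least $1-e^{-\epsilon^2b^2/8}$ some $j$ has $-W_j\ge(\sqrt{1-v}-\epsilon)b$. For this $j$,
\[
-W_j-\gamma_j\ge(\sqrt{1-v}-\beta_0)b=v\beta_0b/u .
\]
As $\rho_{1j}\le v$, it follows that $M\ge\beta_0b/u$. On the other hand, for any given $j$, the event $Y_j\ge\beta_0b/u$ forces $-W_j\ge\beta_0b-g\ge\epsilon b$, because $\rho_{1j}\ge u$. Therefore
\[
\nu:=\max_j\bbP(J=j)\le e^{-\epsilon^2b^2/8}+e^{-\epsilon^2b^2/2}.
\]

The covariance matrix $\Gamma$ of $Y$ has entries $\Gamma_{jk}=\rho_{jk}/(\rho_{1j}\rho_{1k})-1$. These are at most $\sigma^2$ for $j\ne k$ and at most $u^{-2}$ for $j=k$. Let $J_r$ be the maximizing index of the $r$-correlated copy of $Y$ defined in (R3). The covariance identity gives
\[
\var M=\int_0^1\bbE\,\Gamma_{JJ_r}\,dr\le\sigma^2+u^{-2}\int_0^1\bbP(J=J_r)\,dr .
\]
By hypercontractivity, $\bbP(J=J_r)\le\sum_j\bbP(J=j)^{2/(1+r)}\le\nu^{(1-r)/2}$. The last integral is thus at most $2/\log(1/\nu)\le C/b^2$. \qed

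\section{Remaining proofs}\label{app:rest}

\subsection{Proof of Proposition \ref{prop:marg}}
The function $F(x)=\bbP(x+Z\ge0)$ is smooth, and it is log-concave by (R2). By \eqref{eq:marg}, $p_k=\partial_k\log F(\gamma)$.

(a) Let $a_k=\cov(U,Z_k)$. Exponential tilting and log-concavity give, for all real $y$,
\[
\bbE(e^{yU}\mid\m E)=e^{y^2\var(U)/2}\,\frac{F(\gamma+ya)}{F(\gamma)}\le\exp\Big\{y\sum_kp_ka_k+\frac{y^2\var U}2\Big\}.
\]
Differentiating the identity at $y=0$ gives the mean. The inequality gives the tail bounds.

(b) Put $\ell=1/(1+|t-\gamma_i|)$. Since $q_i/\phi(\cdot-\gamma_i)$ is non-decreasing, $q_i\ge e^{-3/2}q_i(t)$ on $[t,t+\ell]$. Hence $e^{-3/2}\ell\,q_i(t)\le\bbP(\theta_i\le t+1)$, and (a) applies.

(c) Let $d_k=\max_{j\in S}\rho_{jk}$, $f_2(z)=\min_{j\in S}(z_j+\gamma_j)$ and $f_1(z)=\prod_k\Phi\{(z_k+\gamma_k)/\epsilon\}$. Then $\nabla f_1\ge0$, and $\Sigma\nabla f_2\le d$ almost everywhere. By (R3),
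\[
\cov\{f_1(Z),f_2(Z)\}\le\sum_kd_k\,\bbE\,\partial_kf_1(Z).
\]
Here $\bbE\,\partial_kf_1(Z)$ is the convolution of the bounded continuous function $\partial_kF$ with $\m N(0,\epsilon^2\mathrm I_N)$, evaluated at $\gamma$. As $\epsilon\downarrow0$, the right side therefore tends to $F(\gamma)\sum_kd_kp_k$. The left side tends to $\cov\{\mathbf 1_{\m E},f_2(Z)\}$. This is at least $-F(\gamma)\,\bbE f_2(Z)$, because $f_2(Z)\ge0$ on $\m E$. The symmetry of $Z$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:rigid}}
Let $\ell=\min(K,N-K)$. For $1\le i,j\le\ell$, the entry $\rho_{i,K+j}$ is zero if $j\ge i$ and is at least $u$ if $j<i$. By Hilbert's inequality (R6) and the Cauchy--Schwarz inequality,
\[
\pi\ell\ge\bbE\sum_{\substack{i,j\le\ell\\ i\ne j}}\frac{Z_iZ_{K+j}}{i-j}\ge u\sum_{d=1}^{\ell}\frac{\ell-d}d\ge u\ell(\log\ell-1).
\]
This is the first claim. For the second, the average of $Z_2,\ldots,Z_K$ has variance at most $v+1/(K-1)$. Its covariance with each of the orthonormal variables $Z_1$ and $Z_{K+1}$ is at least $u$. Now apply Bessel's inequality. \qed

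\subsection{Proof of Corollary \ref{cor:band}}
We start with the blocking step of \citet{zhou20}, which is valid for every non-negative $K$-banded matrix. Let $I_3=\{k:2K<k\le N\}$, and let $\alpha_{K,\delta}$ refer to the leading $K\times K$ submatrix. The vectors $Z_{I_1}$ and $Z_{I_3}$ are independent, so
\[
\bbP(Z_1\le\delta,\ Z\ge0)\le\bbP(Z_1\le\delta,\ Z_{I_1}\ge0)\,\bbP(Z_{I_3}\ge0).
\]
By (R1), $\bbP(Z\ge0)\ge\prod_{i=1}^3\bbP(Z_{I_i}\ge0)$. Hence
\begin{equation}\label{eq:block}
\alpha_{N,\delta}\le\alpha_{K,\delta}/\bbP(Z_{I_2}\ge0).
\end{equation}
For $K>e^{1+\pi/u}$, Proposition \ref{prop:rigid} gives $|I_2|\le e^{1+\pi/u}$, and (R1) gives $\bbP(Z_{I_2}\ge0)\ge2^{-|I_2|}$. The upper bound now follows from Theorem \ref{thm:main}(i).

If $2u^2\le v$, take $N=K+1$ and extend $\Sigma_K^*$ by $\rho_{1N}=0$ and $\rho_{jN}=u$ for $2\le j\le K$. The Schur complement of the middle block is $\mathrm I_2-u^2s\mathbf 1\mathbf 1^\top$, where $s=(K-1)/\{1+(K-2)v\}<1/v$. The matrix is therefore positive definite. Given $Z_1$, the variable $Z_N$ is standard normal and is positively correlated with $Z_2,\ldots,Z_K$. Applying (R1) conditionally,
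\[
\bbP(Z_1\le\delta,\ Z\ge0)\ge\tfrac12\,\bbP(Z_1\le\delta,\ Z_{I_1}\ge0).
\]
Since $\bbP(Z\ge0)\le\bbP(Z_{I_1}\ge0)$, we get $\alpha_{N,\delta}\ge\alpha_{K,\delta}/2$, and Theorem \ref{thm:main}(ii) applies. The last assertion follows from Proposition \ref{prop:rigid}. \qed

\subsection{Proof of Theorem \ref{thm:blocks}}
Put $\omega=\sqrt{1-v}$, $g=\lambda L/30$ and $P_i=\sum_{k\in I_i}p_k$. All error terms below depend only on $(u,v,K)$. For fixed $x\in(0,1]$ let $\ell=\lceil K^{x^2}\rceil$. The coordinates in $S=\{1,\ldots,\ell\}$ are uncorrelated with those of index at least $K+\ell$. Proposition \ref{prop:marg}(c) and (R1) therefore give
\begin{equation}\label{eq:force}
P_1+\sum_{k\in I_2,\ k<K+\ell}p_k\ge\omega xL-g-o(L).
\end{equation}
We claim that
\begin{equation}\label{eq:P1}
P_1\ge u\omega^2L/3-g-o(L).
\end{equation}
If $P_2\le\omega L/2$, this follows from \eqref{eq:force} with $x=1$. Suppose that $P_2>\omega L/2$. By Proposition \ref{prop:marg}(a) and $\lambda\le u\omega$, every $k\in I_2$ has
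\[
\mu_k\ge uP_2-g\ge7u\omega L/15 .
\]
Proposition \ref{prop:marg}(b) then gives $p_k\le K^{-(7u\omega/15)^2+o(1)}$. With $x=u\omega/3$, the sum in \eqref{eq:force} is thus $o(1)$, and \eqref{eq:P1} follows in this case too.

Consequently $\mu_1\ge uP_1-g\ge\lambda L/3-2g-o(L)=\{4/15-o(1)\}\lambda L$. For large $K$ and $0\le t\le\lambda L/4$, this implies
\[
(\mu_1-t-1)_+^2\ge(\lambda L/4-t)^2+(\lambda L/100)^2 .
\]
The last term absorbs the prefactor in Proposition \ref{prop:marg}(b), which is $O(L)$. Thus $q_1(t)\le\exp\{-(\lambda L/4-t)^2/2\}$. Integrate over $[0,\delta]$. \qed

\subsection{Proof of Theorem \ref{thm:stat}}
Let $L=\sqrt{2\log K}$ and $\omega=\sqrt{1-v}$. Constants depend only on $\kappa$ and $v$. Choose $\epsilon_0\in(0,1)$ with $\kappa\ge1/2$ on $[-\epsilon_0,\epsilon_0]$. For an interval $I$ of at most $\epsilon_0K$ indices, put $P_I=\sum_{k\in I}p_k$. Every $k\in I$ has $\mu_k\ge vP_I/2$, so Proposition \ref{prop:marg}(b) gives
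\[
P_I\le e^{3/2}K\exp\{-(vP_I/2-1)_+^2/2\}.
\]
This forces $P_I\le CL$. By subdivision, $P_I\le CL$ for every interval of at most $4K$ indices.

Write $Z_k=X_k+\omega\eta_k$, where $X$ is a centered Gaussian vector independent of the $\eta_k$ and $\cov(X_i,X_k)=v\kappa\{(i-k)/K\}$. Fix $\epsilon\in(0,1/2)$ and let $\zeta=\sup_{|x-y|\le\epsilon}|\kappa(x)-\kappa(y)|\le1$. If $|i-j|\le\epsilon K$, Proposition \ref{prop:marg}(a) and the bound on $P_I$ give
\[
|\mu(X_i)|\le CL,\qquad|\mu(X_i-X_j)|\le C\zeta L .
\]
Also $\var(X_i-X_j)\le2\zeta$. So, given $\m E$, with probability at least $1-4K^{-4}$,
\begin{equation}\label{eq:good}
|X_i|\le CL,\qquad|X_i-X_j|\le C\zeta^{1/2}L .
\end{equation}

Given $X$ and $\m E$, the variable $\theta_k$ is $\m N(X_k,\omega^2)$ truncated to $[0,\infty)$. Its density at $0$ is $\chi(X_k)$, where $\chi(x)=\phi(x/\omega)/\{\omega\Phi(x/\omega)\}$. Its density at $t$ is at most $\chi(X_k)e^{t|X_k|/\omega^2}$. Thus $p_k=\bbE\{\chi(X_k)\mid\m E\}$. By (R5), $|(\log\chi)'(x)|\le C(1+|x|)$, so $\chi(X_i)\le\exp(C\zeta^{1/2}L^2)\,\chi(X_j)$ on the event \eqref{eq:good}. Hence
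\[
\bbP(\theta_i\le\delta)\le\delta\exp(C\delta L+C\zeta^{1/2}L^2)\,p_j+4K^{-4}.
\]
At least $\epsilon K$ indices $j$ satisfy $|i-j|\le\epsilon K$, and one of them has $p_j\le CL/(\epsilon K)$. This gives $\bbP(\theta_i\le\delta)\le K^{-1+C\zeta^{1/2}+o(1)}$, uniformly in $i$ and $N$. Since $\zeta\to0$ as $\epsilon\to0$, the upper bound follows.

For the lower bound, Proposition \ref{prop:marg}(c) with $S=I_1$ gives $\sum_{k<2K}p_k\ge\omega\,\bbE\eta_{(K)}\ge2$ for large $K$. So some $p_i\ge1/K$. Since $q_i/\phi$ is non-decreasing, $\bbP(\theta_i\le\delta)\ge K^{-1}\int_0^\delta e^{-t^2/2}\,dt$. \qed

\subsection{Proof of Proposition \ref{prop:width}}
Parts (a) and (c) of Proposition \ref{prop:marg} give $\mu_1\ge u\sum_kp_k\ge uw$.

For the upper bound, let $W=Z-Z_1\Sigma e_1$ and $V=\max_{1\le j\le N}(-W_j)$. We have $V\ge0$ because $W_1=0$. Since $W=\bbE(Z\mid W)$, Jensen's inequality gives $\bbE V\le w$. The event $\m E$ contains $\{Z_1\ge2w/u,\ V\le2w\}$. By independence and Markov's inequality, $\bbP(\m E)\ge\Phi(-2w/u)/2$. Jensen's inequality also gives
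\[
e^{\mu_1^2}\le\bbE(e^{\mu_1Z_1}\mid\m E)\le e^{\mu_1^2/2}/\bbP(\m E).
\]
Hence $\mu_1^2\le2\log\{1/\bbP(\m E)\}\le C(1+w/u)^2$.

If $w\to\infty$, then $\alpha_{N,\delta}\to0$ by Proposition \ref{prop:marg}(a). If $w$ is bounded along a subsequence, Markov's inequality gives $\alpha_{N,\delta}\ge1/2$ along it for some fixed $\delta$. \qed

\section{Auxiliary results}\label{app:aux}

\noindent\textbf{(R1)} \citep{slepian}. Let $X,X'$ be centered Gaussian vectors in $\mathbb R^d$ with equal variances and $\bbE X_iX_j\le\bbE X_i'X_j'$ for all $i,j$. Then $\bbP(X\ge x)\le\bbP(X'\ge x)$ for all $x\in\mathbb R^d$. In particular, if $X$ has unit variances and correlations at most $v\in(0,1)$, then $\bbE\max_jX_j\ge\sqrt{1-v}\,\bbE\eta_{(d)}$. Here $\bbE\eta_{(d)}\sim\sqrt{2\log d}$ as $d\to\infty$.

\medskip\noindent\textbf{(R2)} \citep{ehrhard}. For a non-degenerate Gaussian measure $\mathsf G$, non-empty convex sets $S_0,S_1$ and $0<r<1$,
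\[
\Phi^{-1}\big[\mathsf G\{(1-r)S_0+rS_1\}\big]\ge(1-r)\,\Phi^{-1}\{\mathsf G(S_0)\}+r\,\Phi^{-1}\{\mathsf G(S_1)\}.
\]
Since $\log\Phi$ is increasing and concave, the same inequality holds with $\log$ in place of $\Phi^{-1}$.

\medskip\noindent\textbf{(R3)} \citep{ledoux,nelson}. Let $Y,Y'$ be independent $\m N(a,\Gamma)$ vectors, and let $Y^r=a+r(Y-a)+\sqrt{1-r^2}\,(Y'-a)$ for $0\le r\le1$. For Lipschitz functions $f_1,f_2$,
\[
\cov\{f_1(Y),f_2(Y)\}=\int_0^1\bbE\{\nabla f_1(Y)^\top\Gamma\,\nabla f_2(Y^r)\}\,dr .
\]
For Borel sets $S$, hypercontractivity gives $\bbP(Y\in S,\ Y^r\in S)\le\bbP(Y\in S)^{2/(1+r)}$.

\medskip\noindent\textbf{(R4)} \citep{ledoux}. If $X$ is Gaussian with variances at most one, then $\bbP(\max_jX_j\le\bbE\max_jX_j-x)\le e^{-x^2/2}$ for $x>0$.

\medskip\noindent\textbf{(R5)} (Mills' ratio). For all real $x$, $\max(0,-x)\le\phi(x)/\Phi(x)\le1+|x|$. Hence $\Phi(x)\asymp\phi(x)/(1+|x|)$ on every half-line $(-\infty,x_0]$.

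\medskip\noindent\textbf{(R6)} (Hilbert's inequality; \citealp{hlp}). For $x,y\in\mathbb R^\ell$, $\big|\sum_{i\ne j}x_iy_j/(i-j)\big|\le\pi\|x\|_2\|y\|_2$.

\end{document}
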